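\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\an}{\mathcal O}
\newcommand{\ideal}{\mathcal I}
\newcommand{\ceros}{\mathcal Z}
\newcommand{\gta}{\mathfrak a}
\newcommand{\gtb}{\mathfrak b}
\newcommand{\gtc}{\mathfrak c}
\newcommand{\gtr}{\mathfrak r}
\newcommand{\Lrad}[1]{\sqrt[\text{\rm\L}]{#1}}

\begin{document}

\title[A short proof of the real Nullstellensatz]{A short proof of the real Nullstellensatz\\ for $C$-analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acquistapace, Broglia and Fernando proved that, for every ideal $\gta$ of analytic functions on a $C$-analytic set, the functions vanishing on the zero-set of $\gta$ form the saturation of the \L ojasiewicz radical of $\gta$. We deduce this theorem from the basic facts on coherent analytic sheaves and one estimate from calculus. The estimate is applied to equations of a complex analytic set chosen at a regular point. The proof uses no semianalytic geometry and no previously known \L ojasiewicz inequality. We also give short proofs of the companion statements for Stein spaces and for the real radical.
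\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the description of the ideal $\ideal(\ceros(\gta))$ of all analytic functions that vanish on the zero-set of an ideal $\gta\subset\an(X)$. Here $X$ is a reduced Stein space or a $C$-analytic subset of $\R^n$, that is, the common zero-set of finitely many analytic functions on $\R^n$. Multiplicities may be unbounded when $X$ is not compact, so the description involves the \emph{saturation}
$$
\tilde\gta:=\{g\in\an(X):\ g_x\in\gta\an_{X,x}\text{ for all }x\in X\}.
$$
The three theorems below are due to Acquistapace, Broglia and Fernando \cite{abf}. Our contribution is their proofs, above all that of Theorem \ref{real}.

\subsection*{The complex case}
The Nullstellensatz for Stein algebras was studied by Forster \cite{fo} and Siu \cite{siu}. In \cite{abf} the following form is derived from Forster's primary decomposition.

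\begin{mthm}[Nullstellensatz]\label{complex}
Every ideal $\gta$ of holomorphic functions on a reduced Stein space satisfies $\ideal(\ceros(\gta))=\widetilde{\sqrt\gta}$.
\end{mthm}

By a theorem of Cartan \cite{c1}, saturation is here the same as closure in the Fr\'echet topology. Theorem \ref{complex} has a four-line proof, and we use it to treat the real case.

\subsection*{The real case}
For a $C$-analytic set $X\subset\R^n$ put $\an_X:=\an_{\R^n}/\ideal(X)\an_{\R^n}$, so that $\an(X)=\an(\R^n)/\ideal(X)$. The \emph{\L ojasiewicz radical} of an ideal $\gta\subset\an(X)$ is the ideal
$$
\Lrad{\gta}:=\{g\in\an(X):\ g^{2m}\leq f\text{ on $X$ for some }f\in\gta,\ m\geq1\}.
$$
The ideal $\gta$ is \emph{convex} if $|g|\leq f$ with $f\in\gta$ forces $g\in\gta$. The main result of \cite{abf} reads as follows.

\begin{mthm}[Real Nullstellensatz]\label{real}
For every $C$-analytic set $X\subset\R^n$ and every ideal $\gta\subset\an(X)$,
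$$
\ideal(\ceros(\gta))=\widetilde{\Lrad{\gta}}.
$$
Consequently, the ideals with $\ideal(\ceros(\gta))=\gta$ are exactly those that are convex, radical and saturated.
\end{mthm}

The problem is the following. Given $f,g\in\an(\R^n)$ with $\ceros(f)\subset\ceros(g)$ and a point $x$, one needs analytic functions $h,u$ with $h(x)\neq0$ and \emph{one} exponent $m$ such that $(hg)^{2m}\leq uf^2$ on the whole of $\R^n$. For smooth functions \cite{abn} one can take for $h$ a bump function and use the local inequality of \L ojasiewicz. An analytic $h$ cannot be obtained from local information.

\begin{example}
Let $f:=x_1^2-x_3x_2^2$ and $g:=x_1$. Near $x:=(0,0,-1)$ we have $g^2\leq f$. But if $(hg)^{2m}\leq uf^2$ on $\R^3$, then $h(st,s,t^2)$ vanishes identically. So $h$ vanishes on half of the $x_3$-axis, and therefore at $x$. The hypothesis $\ceros(f)\subset\ceros(g)$ must thus be used far from $x$.
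\end{example}

Before \cite{abf}, a real Nullstellensatz was known in special situations, notably the compact one \cite{j,rz}. In \cite[Prop.~4.3]{abf} the required inequality is assembled from two results of Acquistapace, Broglia and Shiota on global semianalytic sets \cite[Cor.~2.3, Thm.~2.5]{abs}. The monograph \cite[Ch.~3]{book} contains a simplified version of the proof, which again passes through the inequality of \cite{abs}.

We prove the inequality directly. Consider the holomorphic functions near $\R^n$ having a power that is dominated by $|f|$ on $\R^n$. They form a radical ideal $\gtb$, with a \emph{complex} zero-set $V$. At a regular point of $V$ we choose equations of $V$ in $\gtb$ with a non-zero Jacobian minor $\Delta$. An elementary estimate shows that $\gtb$ contains the product of $g\Delta$ and a function that does not vanish at that point. Hence $g$ vanishes on $V$, and Theorem \ref{complex} provides $h$.

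The estimate (Lemma \ref{jacobian}) is a metric form of Newton's lemma, or of Tougeron's implicit function theorem \cite[Ch.~III]{t}. Using such a lemma away from a singular locus is a classical idea, found in Greenberg's approximation theorem \cite{g} and in \cite{t}. We prove it by a penalised minimisation, as in Ekeland's variational principle \cite{e}. What is new, to our knowledge, is its application to the ideal $\gtb$.

Finally we consider sums of squares. A series $\sum_ka_k^2$ in $\an(\R^n)$ is \emph{convergent} if the $a_k$ extend to holomorphic functions $A_k$ on a common complex neighbourhood of $\R^n$, and $\sum_k\sup_K|A_k|^2<\infty$ for each compact subset $K$ of it. The \emph{real radical} $\sqrt[\mathsf r]{\gta}$ consists of the $g$ such that $g^{2m}+s|_X\in\gta$ for some $m\geq1$ and some finite sum of squares $s$. A $C$-analytic set $Z$ is an \emph{$H$-set} if for each $p\in\an(\R^n)$ with $p\geq0$ and $\ceros(p)=Z$ there is a non-zero $b\in\an(\R^n)$ such that $b^2p$ is a finite sum of squares. Allowing convergent sums in these two definitions gives the \emph{real-analytic radical} $\sqrt[\mathsf{ra}]{\gta}$ and the \emph{$H^{\mathsf a}$-sets}.

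\begin{mthm}\label{squares}
Let $X$ and $\gta$ be as in Theorem \ref{real}. The ideal $\ideal(\ceros(\gta))$ is the saturation of $\sqrt[\mathsf r]{\gta}$ when $\ceros(\gta)$ is an $H$-set, and the saturation of $\sqrt[\mathsf{ra}]{\gta}$ when $\ceros(\gta)$ is an $H^{\mathsf a}$-set.
\end{mthm}

\subsection*{Structure of the article}
Section \ref{s1} lists the classical results we use and proves two standard lemmas. Theorem \ref{complex} is proved in Section \ref{s2}. Section \ref{s3} contains the main argument, and Section \ref{s4} completes the proof of Theorem \ref{real}. Section \ref{s5}, on which nothing else depends, treats Theorem \ref{squares}.

\section{Preliminaries on coherent sheaves and majorants}\label{s1}

\subsection{General terminology}
An open set $\Omega\subset\C^n$ is \emph{invariant} if it is stable under conjugation. A holomorphic function $P$ on such a set is \emph{invariant} if $P(z)=\overline{P(\bar z)}$. Every $P\in\an(\Omega)$ can be written as $\Re(P)+\sqrt{-1}\,\Im(P)$ with $\Re(P),\Im(P)\in\an(\Omega)$ invariant. On $\R^n$ these are the usual real and imaginary parts of $P$.

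For non-negative functions $\varphi,\psi$ on $\R^n$ we write $\varphi\preceq\psi$ if on each compact set $K\subset\R^n$ we have $\varphi\leq C_K\psi$ for some constant $C_K$.

\subsection{Classical results}
Let $Y$ be $\R^n$ or a reduced Stein space. Theorems \ref{complex} and \ref{real} rely only on the following facts. See \cite{gr} for the complex statements and \cite{c2} for $\R^n$.
\begin{itemize}
\item[(C1)] The sheaf $\an_Y$ is coherent and its stalks are noetherian. Each stalk of a coherent sheaf on $Y$ is generated by global sections (Theorem A). If $F_1,\dots,F_r\in\an(Y)$, each global section of $(F_1,\dots,F_r)\an_Y$ lies in $(F_1,\dots,F_r)\an(Y)$ (Theorem B).
\item[(C2)] The sheaf $\gta\an_Y$ is coherent for every ideal $\gta\subset\an(Y)$ \cite[(I,8), (I,9)]{fr}.
\item[(C3)] A holomorphic germ that vanishes on the common zeros of finitely many holomorphic germs has a power in the ideal they generate (R\"uckert).
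\item[(C4)] A complex analytic set has a coherent sheaf of ideals, and its regular points are dense in it.
\item[(C5)] $\R^n$ has a basis of connected invariant Stein open neighbourhoods in $\C^n$.
\end{itemize}

\subsection{Multipliers and majorants}
The first lemma is a pointwise variant of \cite[2.3]{abf}.

\begin{lem}\label{mult}
Let $y\in Y$, and let $\gta,\gtc\subset\an(Y)$ be ideals with $\gtc\an_{Y,y}\subset\gta\an_{Y,y}$. Then $H\gtc\subset\gta$ for some $H\in\an(Y)$ with $H(y)=1$.
\end{lem}
\begin{proof}
Choose $F_1,\dots,F_r\in\gta$ generating $\gta\an_{Y,y}$, and put $\mathcal F:=(F_1,\dots,F_r)\an_Y$. The ideal quotient $(\mathcal F:\gtc\an_Y)$ of two coherent sheaves is coherent, and its stalk at $y$ is $\an_{Y,y}$. By Theorem A it has a global section $H$ with $H(y)=1$. By Theorem B, $H\gtc\subset(F_1,\dots,F_r)\an(Y)\subset\gta$.
\end{proof}

\begin{lem}\label{major}
If $\varphi\preceq\psi$, then $\varphi\leq u\psi$ for some $u\in\an(\R^n)$.
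\end{lem}
\begin{proof}
For $j\geq1$ take $C_j>0$ with $\varphi\leq C_j\psi$ on $\{\|x\|\leq j+1\}$. For $j\geq2$ take an integer $e_j\geq j$ with $(j/(j-1))^{2e_j}\geq C_j$. The series
$$
u:=C_1+\sum_{j\geq2}\Big(\frac{x_1^2+\dots+x_n^2}{(j-1)^2}\Big)^{e_j}
$$
defines an entire function. On $\R^n$ it satisfies $u\geq C_1$, and $u\geq C_j$ wherever $\|x\|\geq j$.
\end{proof}

\section{The complex Nullstellensatz}\label{s2}

\begin{proof}[Proof of Theorem \ref{complex}]
The inclusion $\supset$ is clear. Let $G\in\ideal(\ceros(\gta))$ and let $y$ be a point. By (C2), finitely many elements of $\gta$ define $\ceros(\gta)$ near $y$, so (C3) gives $G_y^m\in\gta\an_y$ for some $m$. By Lemma \ref{mult} there is $H$ with $H(y)=1$ and $HG^m\in\gta$. Then $HG\in\sqrt\gta$, and therefore $G_y\in\sqrt\gta\,\an_y$.
\end{proof}

\section{A global \L ojasiewicz inequality}\label{s3}

We start with the estimate from calculus. What matters is that its exponent is the same on all compact sets.

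\begin{lem}\label{jacobian}
Let $\phi=(f_1,\dots,f_c):\R^n\to\R^c$ be smooth, with $1\leq c\leq n$, and let $\delta$ be a $c\times c$ minor of its Jacobian matrix. If a smooth function $w:\R^n\to\C$ vanishes on $\phi^{-1}(0)$, then $|w\delta|^2\preceq\|\phi\|$.
\end{lem}
\begin{proof}
Fix a compact set $K$ and let $a\in K$. The function $y\mapsto\|\phi(y)\|+\frac12\|y-a\|^2$ attains its minimum over $\R^n$ at some point $b$. Comparison with the value at $a$ gives
\begin{equation}\label{near}
\|a-b\|^2\leq2\|\phi(a)\|.
\end{equation}
Hence $a$ and $b$ lie in a closed ball $B$ that depends only on $K$. The constants below do not depend on $a$.

If $\phi(b)=0$, then $w(b)=0$. Otherwise the function we minimised is differentiable at $b$, and
$$
\nu_1\nabla f_1(b)+\dots+\nu_c\nabla f_c(b)=a-b,\qquad\text{where }\nu:=\phi(b)/\|\phi(b)\|.
$$
Apply Cramer's rule to the $c$ coordinates of this equation that correspond to $\delta$. Since $\|\nu\|=1$ and the cofactors are bounded on $B$, we get $|\delta(b)|\leq C_1\|a-b\|$.

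In both cases $|(w\delta)(b)|\leq C_2\|a-b\|$. As $w\delta$ is Lipschitz on $B$, it follows that $|(w\delta)(a)|\leq C_3\|a-b\|$. Now use \eqref{near}.
\end{proof}

\begin{prop}\label{loj}
Let $f,g\in\an(\R^n)$ satisfy $\ceros(f)\subset\ceros(g)$, and let $x\in\R^n$. There exist $h,u\in\an(\R^n)$ and $m\geq1$ such that $h(x)=1$ and $(hg)^{2m}\leq uf^2$ on $\R^n$.
\end{prop}
\begin{proof}
We may assume $f\neq0$. By (C5), $f$ and $g$ extend to holomorphic functions $F$ and $G$ on a connected invariant Stein neighbourhood $\Omega$ of $\R^n$. Define
$$
\gtb:=\{P\in\an(\Omega):\ |P|^m\preceq|f|\text{ on $\R^n$ for some }m\geq1\}.
$$
The exponent $m$ can always be increased, because $P$ is bounded on compact sets. It follows that $\gtb$ is a radical ideal. It contains $F$, and it contains $\Re(P)$ and $\Im(P)$ whenever it contains $P$. Its zero-set $V\subset\Omega$ is a proper complex analytic subset, and $\ideal(V)=\tilde\gtb$ by Theorem \ref{complex}.

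\medskip
\noindent{\sc Step 1}. \emph{$G$ vanishes at each regular point $z$ of $V$.}

By (C4) and Theorem A, the ideal of the germ $V_z$ is $\ideal(V)\an_{\Omega,z}=\gtb\an_{\Omega,z}$. So the differentials at $z$ of the elements of $\gtb$ span the conormal space of $V$, whose dimension is the codimension $c\geq1$ of $V_z$. Passing to real and imaginary parts, we find invariant $F_1,\dots,F_c\in\gtb$ whose Jacobian matrix has a $c\times c$ minor $\Delta$ with $\Delta(z)\neq0$. By the implicit function theorem, $F_1,\dots,F_c$ generate the ideal of $V_z$, which contains $F_z$. Lemma \ref{mult} gives $H\in\an(\Omega)$ with
$$
H(z)=1\qquad\text{and}\qquad HF\in(F_1,\dots,F_c)\an(\Omega).
$$
The map $\phi:=(F_1,\dots,F_c)|_{\R^n}$ takes values in $\R^c$. At each of its zeros $Hf$ vanishes, and hence so does $Hg$. Lemma \ref{jacobian} yields
$$
|HG\Delta|^2\preceq\|\phi\|\quad\text{on }\R^n.
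$$
Since $F_1,\dots,F_c\in\gtb$, we have $\|\phi\|^m\preceq|f|$ for large $m$. Thus $HG\Delta\in\gtb$, and this function must vanish at $z\in V$. As $H(z)\Delta(z)\neq0$, we obtain $G(z)=0$.

\medskip
\noindent{\sc Step 2}. \emph{Construction of $h$ and $u$.}

The regular points are dense in $V$, so $G\in\ideal(V)=\tilde\gtb$. By Lemma \ref{mult} there is $Q\in\an(\Omega)$ with $Q(x)=1$ and $QG\in\gtb$. The function $h:=\Re(Q)|_{\R^n}$ satisfies $h(x)=1$ and $|hg|\leq|QG|$. Hence $(hg)^{2m}\preceq f^2$ for some $m$, and Lemma \ref{major} provides $u$.
\end{proof}

\begin{remark}
The point $z$ need not be real. The functions $F_i$, $H$ and $\Delta$ are defined on all of $\Omega$. We estimate them on $\R^n$ and evaluate them at $z$.
\end{remark}

\section{The real Nullstellensatz}\label{s4}

\begin{proof}[Proof of Theorem \ref{real}]
Every element of $\Lrad{\gta}$ vanishes on $\ceros(\gta)$, and so does every element of its saturation.

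For the converse, let $\gta'\subset\an(\R^n)$ be the inverse image of $\gta$. It contains $\ideal(X)$, so $\ceros(\gta')=\ceros(\gta)$. Let $g\in\an(\R^n)$ vanish on this set, and let $x\in X$. Choose $f_1,\dots,f_r\in\gta'$ generating $\gta'\an_{\R^n,x}$. By Lemma \ref{mult} there is $h_0\in\an(\R^n)$ with $h_0(x)=1$ and $h_0\gta'\subset(f_1,\dots,f_r)\an(\R^n)$. Then $f_0:=f_1^2+\dots+f_r^2\in\gta'$ satisfies
$$
\ceros(f_0)\subset\ceros(h_0)\cup\ceros(\gta')\subset\ceros(h_0g).
$$
Proposition \ref{loj}, applied to $f_0$ and $h_0g$, gives $h_1,u$ and $m$ with $h_1(x)=1$ and $(h_1h_0g)^{2m}\leq uf_0^2$. With $h:=h_1h_0$ and $f:=uf_0^2$ we have
\begin{equation}\label{key}
h(x)=1,\qquad f\in\gta',\qquad(hg)^{2m}\leq f\quad\text{on }\R^n.
\end{equation}
So $(hg)|_X\in\Lrad{\gta}$, and $h$ is a unit at $x$. As $x\in X$ was arbitrary, $g|_X\in\widetilde{\Lrad{\gta}}$.

It remains to prove the last assertion. The ideal $\ideal(\ceros(\gta))$ is always convex, radical and saturated. Conversely, a convex radical ideal $\gta$ equals $\Lrad{\gta}$. If it is also saturated, the formula just proved gives $\ideal(\ceros(\gta))=\gta$.
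\end{proof}

\section{\texorpdfstring{$H$}{H}-sets and the real radical}\label{s5}

To deduce Theorem \ref{squares} from \eqref{key} one has to remove a denominator. In \cite[\S5]{abf} this is done by passing to prime ideals and moving the denominator by a diffeomorphism. We differentiate instead. Two further standard facts are needed.

First, every ideal $\mathfrak q$ of $\an_{\R^n,x}$ is closed under limits that are uniform on a complex neighbourhood of $x$. Indeed, $\mathfrak q=\bigcap_j(\mathfrak q+\mathfrak m_x^j)$ by Krull's theorem, and membership in $\mathfrak q+\mathfrak m_x^j$ is a linear condition on finitely many Taylor coefficients.

Second, for each ideal $\gta\subset\an(\R^n)$ there is $e\in\tilde\gta$ with $e\geq0$ and $\ceros(e)=\ceros(\gta)$. We recall the construction from \cite[Lem.~4.1]{abf}. The sheaf $\gta\an_{\R^n}\otimes\C$ extends to a coherent sheaf of ideals on an invariant Stein neighbourhood $\Omega$ of $\R^n$ \cite[Prop.~2, 5]{c2}. Theorem A gives countably many sections $E_j$ of it whose common real zero-set is $\ceros(\gta)$. Take $e:=\sum_j\varepsilon_j(\Re(E_j)^2+\Im(E_j)^2)|_{\R^n}$, with $\varepsilon_j>0$ so small that the series converges uniformly on compact subsets of $\Omega$. Then $e\in\tilde\gta$ by the first fact.

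\begin{proof}[Proof of Theorem \ref{squares}]
Replacing $\gta$ by its inverse image, we may assume $X=\R^n$. Sums of squares are understood to be finite in the first case and convergent in the second, and $\gtr$ denotes the corresponding radical of $\gta$. Such sums are stable under addition and multiplication. So the usual argument \cite[4.1.7]{bcr} shows that $\gtr$ is a radical ideal with the property
\begin{equation}\label{reality}
\textstyle\sum_kp_k^2\in\gtr\quad\Longrightarrow\quad p_k\in\gtr\text{ for all }k.
\end{equation}
Clearly $\tilde\gtr\subset\ideal(\ceros(\gta))$.

Let $g\in\ideal(\ceros(\gta))$ and $x\in\R^n$. Take $h,f,m$ as in \eqref{key} and $e$ as above, and put $w:=(hg)^m$. The function $f-w^2+e$ is non-negative and has zero-set $\ceros(\gta)$. By hypothesis there are $b\neq0$ and $a_k$ in $\an(\R^n)$ with
\begin{equation}\label{sos}
\textstyle b^2(f+e)=b^2w^2+\sum_ka_k^2.
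\end{equation}
Consider the ideal $\gtc:=\{p\in\an(\R^n):\ (wp)_x\in\gtr\an_{\R^n,x}\}$, which contains $f+e$. By Lemma \ref{mult}, $p\in\gtc$ if and only if $qwp\in\gtr$ for some $q$ with $q(x)=1$. Hence $\gtc$ inherits \eqref{reality}, and $wp\in\gtc$ implies $p\in\gtc$.

Since $b\neq0$, there are a directional derivative $D$ and $d\geq0$ with $D^db(x)\neq0$. We claim that $D^jb$ and all the $D^ja_k$ lie in $\gtc$ for every $j\geq0$. Assume this for all orders less than $j$, and apply $D^{2j}$ to \eqref{sos}. By Leibniz's rule, the left-hand side lies in $\gtc$, and the right-hand side is congruent modulo $\gtc$ to
$$
\binom{2j}{j}\Big((wD^jb)^2+\sum_k(D^ja_k)^2\Big).
$$
For infinite sums, the differentiated series converge by Cauchy's estimates, and the discarded terms add up to an element of $\gtc$ by the first fact above. The two properties of $\gtc$ now give $D^ja_k\in\gtc$ and $D^jb\in\gtc$, which proves the claim.

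In particular, $\gtc$ contains $D^db$, a unit at $x$. So $1\in\gtc$, that is, $q(hg)^m\in\gtr$ for some $q$ with $q(x)=1$. Then $qhg\in\gtr$. As $x$ was arbitrary, $g\in\tilde\gtr$.
\end{proof}

\end{document}
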